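\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\def\inv{^{-1}}
\def\p{\varphi}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\GG{\mathscr G}
\def\OO{\mathcal O}
\def\KK{\mathcal K}
\def\DD{\mathbb D}
\def\Kt{K^{\mathrm{top}}_*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
{\theoremstyle{remark}
\newtheorem{claim}{Claim}}

\numberwithin{equation}{section}

\title{On nuclear groupoid $C^*$-algebras and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $C^*$-algebra of any second countable, amenable, strongly effective, Hausdorff ample groupoid becomes Morita equivalent, after tensoring with $\OO_\infty$, to a crossed product of a commutative $C^*$-algebra by a discrete group. No cocycle on the groupoid is assumed, and there is no restriction on the ideal lattice. For purely infinite algebras the tensor factor is not needed. With $\OO_2$ in place of $\OO_\infty$, we obtain the same conclusion for every separable nuclear $C^*$-algebra. The main tool for the first result is a Kan--Thurston theorem for ample groupoids.
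\end{abstract}
\maketitle

\section{Introduction}
Crossed products $C_0(X)\rtimes G$ by discrete groups are the oldest examples of \'etale groupoid $C^*$-algebras, and one would like to know how much larger the general class really is. Kumjian and Pask~\cite{KP1} found crossed product descriptions, up to Morita equivalence, for graph algebras. Khoshkam and Skandalis~\cite{KS} did so for groupoids with a faithful, closed, transverse cocycle. Milan and Steinberg~\cite{MS} proved that the universal and tight algebras of a strongly $0$-$E$-unitary inverse semigroup are partial crossed products, and that a finiteness condition makes them Morita equivalent to ordinary ones.

In all of these results the group is the target of a faithful cocycle on the given groupoid. Such a cocycle need not exist: Buss and Kranz~\cite{BK} have exhibited ample groupoids, some of them amenable and principal, which do not come from any partial action. This leaves open the possibility that the $C^*$-algebra is a crossed product for some other reason. For simple purely infinite algebras there is a complete answer, since Wu~\cite{Wu} has realized every stable Kirchberg algebra satisfying the Universal Coefficient Theorem (UCT) as a crossed product; a unital version with partial actions is in~\cite{BK}. There it suffices to construct an action with two prescribed $K$-groups. For a general ideal lattice no comparable algebraic invariant is available, and this approach does not apply.

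Our main result, Theorem~\ref{main}, removes both the cocycle and the simplicity. It states that if $\GG$ is a second countable, amenable, strongly effective, Hausdorff ample groupoid, then $C^*(\GG)\otimes\OO_\infty\otimes\KK$ is isomorphic to $C_0(X)\rtimes G$ for an amenable action of a countable group. The groupoid may have infinitely many open invariant sets, infinite homological dimension, and torsion in its isotropy groups. When $C^*(\GG)$ is purely infinite, it is itself Morita equivalent to a crossed product. Thus, for this class of inverse semigroup algebras, the Morita equivalence of~\cite{MS} holds with neither strong $0$-$E$-unitarity nor the Khoshkam--Skandalis condition, provided one may choose the group.

The group is built in Section~3, where we show that every Hausdorff ample groupoid is covered, with acyclic kernels, by a transformation groupoid of an exact group. This is a groupoid counterpart of the theorem of Kan and Thurston~\cite{KT}, and it uses the acyclic embeddings of Baumslag, Dyer and Heller~\cite{BDH}. (The Kan--Thurston theorem also appears in~\cite{KTg}, in connection with minimal groupoids having prescribed $K$-theory.) The covering action need not be amenable or effective. Section~4 corrects both defects by means of an action on the Hilbert cube, refining a convexity argument of Higson~\cite{Higson}. In Section~5 we prove that neither step changes the ideal-related $E$-theory class, and we apply the classification theorem of Kirchberg and Gabe.

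Section~6 treats arbitrary separable nuclear $C^*$-algebras $A$. Kirchberg and R{\o}rdam~\cite{KR2} showed that $A\otimes\OO_2\otimes\KK$ is a crossed product of a noncommutative, approximately homogeneous algebra by $\mathbb Z$; see also~\cite{HK}. Theorem~\ref{main2} shows that it is a crossed product of a commutative algebra by a countable group. This covers every nuclear inverse semigroup algebra, with no hypothesis on its groupoid.

The isomorphisms come from classification. We do not claim that they respect the diagonals, and our spaces $X$ are not totally disconnected. The method says nothing about stably finite algebras before tensoring.

\section{Preliminaries}
All groups are countable and discrete, unless we say otherwise. Groupoids, and the spaces on which groups and groupoids act, are second countable, locally compact and Hausdorff; classifying spaces are exempt from this convention. All $C^*$-algebras are separable and all crossed products are full. We write $\KK$ for the compact operators on $\ell^2(\NN)$. A \emph{transformation group algebra} is an algebra isomorphic to some $C_0(X)\rtimes G$.

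For a groupoid $\GG$ we write $\GG^0$ for the unit space, $d$ and $r$ for the domain and range maps, $\GG_x^x$ for the isotropy group at $x$, and $\GG|_U$ for the reduction to $U\subseteq\GG^0$. An \'etale groupoid is \emph{ample} if $\GG^0$ is totally disconnected. It is \emph{effective} if the interior of its isotropy consists of units, and \emph{strongly effective} if its reduction to each closed invariant set is effective. Principal groupoids are strongly effective. We refer to~\cite{ADR} for amenability and to~\cite{LeGall} for $\GG$-algebras and $KK^{\GG}$. The following theorem collects results from~\cite{ADR,Tu,Renault}; see also~\cite{Sims}.

\begin{Thm}[Anantharaman-Delaroche, Renault, Tu]\label{amenable}
An \'etale groupoid $\GG$ is amenable if and only if $C^*_r(\GG)$ is nuclear. In that case $C^*(\GG)=C^*_r(\GG)$ satisfies the UCT and $\GG$ satisfies the Baum--Connes conjecture with coefficients. If $\GG$ is also strongly effective, then $U\mapsto C^*(\GG|_U)$ is an isomorphism from the lattice of open invariant subsets of $\GG^0$ onto the ideal lattice of $C^*(\GG)$.
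\end{Thm}

The class of exact groups contains the finite groups and the free groups. It is closed under subgroups, extensions, amalgamated free products, HNN extensions and increasing unions. An exact group acts amenably on some compact metrizable space~\cite[Chapter~5]{BO}, and then also on the convex set of probability measures on that space~\cite{Higson}. A group is \emph{acyclic} if it has the integral homology of a point.

Let $Y$ be the primitive ideal space of a separable $C^*$-algebra. A \emph{$C^*$-algebra over $Y$} is a $C^*$-algebra $A$ with a map $U\mapsto A(U)$, from open subsets of $Y$ to ideals, that preserves finite infima and arbitrary suprema. It is \emph{tight} if this map is bijective. There are bivariant theories $KK(Y)$ and $E(Y)$ for these objects, and a functor from the first to the second~\cite{DM}. Part~(1) below is~\cite[Theorem~3.10]{DM}. Part~(2) is the classification theorem of~\cite{Kirchberg,GabeInf} in the $E$-theoretic form obtained in~\cite{GabeLift}. For~(3), see~\cite{Kirchberg,Gabe2}.

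\begin{Thm}[Dadarlat and Meyer, Kirchberg, Gabe]\label{classification}
Let $A$ and $B$ be separable $C^*$-algebras.
\begin{enumerate}
\item If $A$ and $B$ are algebras over $Y$, then an element of $E(Y;A,B)$ is invertible if and only if its image in $E(A(U),B(U))$ is invertible for every open $U$.
\item If $A$ and $B$ are nuclear, tight over $Y$ and $E(Y)$-equivalent, then $A\otimes\OO_\infty\otimes\KK\cong B\otimes\OO_\infty\otimes\KK$.
\item If $A$ and $B$ are nuclear and have isomorphic ideal lattices, then $A\otimes\OO_2\otimes\KK\cong B\otimes\OO_2\otimes\KK$.
\end{enumerate}
\end{Thm}

We write $\Kt(G;B)$ for topological $K$-theory with coefficients in $B$, and $\Kt(G)$ when $B=\CC$. The latter is the equivariant $K$-homology of the universal proper $G$-space $\underline EG$. It is functorial for all group homomorphisms, and the assembly map $\Kt(G)\to K_*(C^*(G))$ is natural~\cite{MV}. It commutes with directed unions and has a Mayer--Vietoris sequence for free products. It equals $K_*(BG)$ for torsion-free $G$ and $K_*(C^*(G))$ for finite $G$. We need the following description of assembly from~\cite{MN}; see especially Sections~5, 9 and~10 there.

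\begin{Thm}[Meyer and Nest]\label{dirac}
For each group $G$ there are a $G$-algebra $P$ and a \emph{Dirac morphism} $\delta\in KK^G(P,\CC)$ with the following properties.
\begin{enumerate}
\item $P$ lies in the localizing subcategory of $KK^G$ generated by the algebras $c_0(G/F)$ with $F$ finite.
\item For each subgroup $L$ and each commutative $L$-algebra $B$, the map $K_*((B\otimes P)\rtimes L)\to K_*(B\rtimes L)$ induced by $\delta$ is naturally isomorphic to the assembly map $\Kt(L;B)\to K_*(B\rtimes L)$.
\end{enumerate}
Moreover, a morphism in $KK^G$ whose restriction to every finite subgroup is invertible induces an isomorphism on $\Kt(G;-)$.
\end{Thm}

The last statement has an analogue for ample groupoids~\cite{Bonicke}. We state it using the Green--Julg isomorphism.

\begin{Thm}[B\"onicke]\label{goingdown}
Let $\GG$ be an ample groupoid and $\alpha\in KK^{\GG}(A,B)$. Suppose that $\alpha$ induces an isomorphism $K_*(A|_{\mathscr H^0}\rtimes\mathscr H)\to K_*(B|_{\mathscr H^0}\rtimes\mathscr H)$ for every compact open subgroupoid $\mathscr H$. Then it induces an isomorphism $\Kt(\GG;A)\to\Kt(\GG;B)$.
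\end{Thm}

Finally, the Cuntz algebras can be absorbed into a group action.

\begin{Lemma}\label{cuntz}
Let $n\in\{2,\infty\}$. If $B$ is nuclear and Morita equivalent to a transformation group algebra, then $B\otimes\OO_n\otimes\KK\cong C_0(X)\rtimes G$ for some amenable action.
\end{Lemma}
\begin{proof}
The algebra $\OO_2$ is the tight algebra of the polycyclic monoid on two generators, and $\OO_\infty$ is the contracted universal algebra of the polycyclic monoid on countably infinitely many generators. By the last corollary of~\cite{MS}, both are Morita equivalent to transformation group algebras. Also $\KK\cong c_0(\mathbb Z)\rtimes\mathbb Z$. Morita equivalent separable algebras are stably isomorphic, and a maximal tensor product of transformation group algebras is the algebra of the product action. The resulting action is amenable by Theorem~\ref{amenable}.
\end{proof}

\section{Acyclic covers of ample groupoids}
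Fix an ample groupoid $\GG$. In this section it need not be amenable or effective.

For a compact open set $U\subseteq\GG^0$, the set $\GG U=d\inv(U)$ is a $\GG$-space under left multiplication, with anchor map $r$. Call a $\GG$-space $E$ \emph{principal} if it is isomorphic to a countable disjoint union $\coprod_i\GG U_i$ of such spaces. The anchor map $p\colon E\to\GG^0$ is then a local homeomorphism, with countable discrete fibres $E_x$. The action is free and proper, and the orbit space is $\coprod_iU_i$. A clopen invariant subset of a principal space is principal.

By a \emph{tube} we mean the preimage in $E$ of a compact open subset of the orbit space. A continuous $\GG$-map $\GG U\to E$ amounts to a continuous section of $p$ over $U$. This has three consequences.
\begin{itemize}
\item The set on which two $\GG$-maps from a tube into $E$ agree is a tube. Indeed, it is open because $p$ is a local homeomorphism, and closed because $E$ is Hausdorff.
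\item If $p(e)=p(e')$, then some $\GG$-map defined on a tube containing $e$ sends $e$ to $e'$.
\item There are countably many tubes, and countably many $\GG$-maps between any two of them, since a section is determined by its compact open image.
\end{itemize}

\begin{Def}
A \emph{cover} of $\GG$ is a pair $(G,E)$, where $E$ is a principal $\GG$-space and $G$ is an exact group acting on $E$ by $\GG$-automorphisms, such that $E_x$ is a single $G$-orbit for each $x\in\GG^0$ and the stabilizer in $G$ of each point of $E$ is torsion-free. A cover $(G',E')$ \emph{extends} $(G,E)$ if $G\leq G'$, $E$ is a clopen subset of $E'$, and the actions of $G$ and $\GG$ on $E'$ restrict to the given actions on $E$.
\end{Def}

The union of a sequence of covers, each extending the previous one, is again a cover.

\begin{Lemma}\label{start}
The groupoid $\GG$ has a cover.
\end{Lemma}
\begin{proof}
Since $\GG^0$ is a countable disjoint union of compact open sets, the space $E=\GG\times\{0,1\}$ is principal. For a compact open bisection $\Sigma$, let $\tau_\Sigma$ exchange $(\gamma,0)$ with $(\gamma\sigma,1)$ whenever $\sigma\in\Sigma$ and $d(\gamma)=r(\sigma)$, and let it fix all other points. This is a $\GG$-automorphism. Let $G$ be the free group on the set of compact open bisections, acting through the $\tau_\Sigma$. If $r(\gamma)=r(\gamma')$, then $\tau_\Sigma(\gamma,0)=(\gamma',1)$ for any $\Sigma$ containing $\gamma\inv\gamma'$. Hence $G$ is transitive on each fibre.
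\end{proof}

The next lemma allows us to enlarge a subgroup of $G$ over a single tube.

\begin{Lemma}\label{amalgam}
Let $(G,E)$ be a cover and let $H\leq G$ leave a tube $V$ invariant. Let $W$ be an exact group containing $H$. Suppose that the action of $H$ on $V$ extends to an action of $W$ by $\GG$-automorphisms with torsion-free stabilizers. Then $(G,E)$ has an extension $(G*_HW,E')$ in which $W$ leaves $V$ invariant and acts on it in the given way.
\end{Lemma}
\begin{proof}
Put $G'=G*_HW$, an exact group. The spaces $G'\times_GE$ and $G'\times_WV$ are disjoint unions of copies of $E$ and of $V$, one copy for each vertex of the Bass--Serre tree. The space $G'\times_HV$ has one copy of $V$ for each edge. The maps $[g,v]\mapsto[g,v]$ embed the space of an edge as a clopen $\GG$-invariant subset in the spaces of its two endpoints. Let $E'$ be the result of gluing the vertex spaces along the edge spaces. It carries commuting actions of $G'$ and $\GG$.

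List the vertices, beginning with the coset $G$, so that each later vertex is adjacent to exactly one earlier vertex. Then $E'$ is built from $E$ by attaching one vertex space at a time, along an isomorphism between clopen invariant subsets. Therefore $E'$ is the disjoint union of $E$ and of clopen invariant subsets of the other vertex spaces. So $E'$ is principal, and every vertex space embeds in it as a clopen subset. The same description shows that the vertices whose spaces contain a given point $e'\in E'$ span a subtree.

Every point of $E'$ is a $G'$-translate of a point of $E$, so $G'$ is transitive on each fibre. Suppose that $g\in G'$ has finite order and fixes $e'$. Then $g$ preserves the subtree associated with $e'$, and hence fixes one of its vertices. After conjugating, $g$ is an element of $G$ fixing a point of $E$, or an element of $W$ fixing a point of $V$. Thus $g=1$.
\end{proof}

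For a finite group $F$, we write $A\wr F=A^F\rtimes F$ for the regular wreath product.

\begin{Lemma}\label{wreath}
Let $H$ be an exact group and $\chi\colon H\to F$ a homomorphism to a finite group, with torsion-free kernel $N$. Then there are a torsion-free, acyclic, exact group $A$ and an embedding $H\to A\wr F$ whose composition with the projection to $F$ is $\chi$.
\end{Lemma}
\begin{proof}
Consider the double HNN extension
\[m(N)=\langle N\times N,s,t\mid s(g,1)s\inv=(1,g),\ t(g,1)t\inv=(g,g)\ \text{for}\ g\in N\rangle.\]
It is torsion-free and exact, and it contains $N$ as $N\times 1$. The union $A$ of the chain $N\leq m(N)\leq m(m(N))\leq\cdots$ is mitotic, and hence acyclic~\cite{BDH}. The Kaloujnine--Krasner theorem embeds $H$ in $N\wr\chi(H)$, compatibly with $\chi$. Extending functions on $\chi(H)$ by the identity embeds $N\wr\chi(H)$ in $A\wr F$.
\end{proof}

Let $(G,E)$ be a cover, let $e\in E_x$, and let $F$ be a finite subgroup of $\GG_x^x$. Put
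\[G(e,F)=\{g\in G\mid ge\in Fe\}.\]
Since the two actions commute and $\GG$ acts freely, $G(e,F)$ is a subgroup and the equation $ge=\chi(g)\inv e$ defines a homomorphism $\chi\colon G(e,F)\to F$. Its kernel is the stabilizer of $e$.

\begin{Def}
A cover $(G,E)$ is \emph{acyclic} if the following holds for all $e$ and $F$ as above. Each finitely generated subgroup of $G(e,F)$ lies in a subgroup $W\leq G(e,F)$ of the form $A\wr F$, where $A$ is torsion-free and acyclic and $\chi|_W$ is the projection.
\end{Def}

\begin{Thm}\label{cover}
Every ample groupoid has an acyclic cover.
\end{Thm}
\begin{proof}
A \emph{task} for a cover $(G,E)$ is a triple $(V,\Phi,H)$, where $V$ is a non-empty tube, $\Phi$ is a finite group of $\GG$-automorphisms acting freely on $V$, and $H\leq G$ is a finitely generated group that leaves $V$ invariant and acts on it by elements of $\Phi$. There are countably many tasks, and each remains a task in any extension.

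Given a task, the kernel of $H\to\Phi$ fixes a point and so is torsion-free. Embed $H$ in $W=A\wr\Phi$ by Lemma~\ref{wreath}, and let $W$ act on $V$ through $\Phi$. All stabilizers equal the torsion-free group $A^\Phi$, so Lemma~\ref{amalgam} gives an extension containing $W$. We say that it \emph{performs} the task.

Take $(G_0,E_0)$ from Lemma~\ref{start}. Obtain $(G_{n+1},E_{n+1})$ by performing all the tasks for $(G_n,E_n)$, one after another, and taking the union. We claim that the union $(G,E)$ of all the $(G_n,E_n)$ is acyclic.

Let $H\leq G(e,F)$ be finitely generated, and choose $n$ with $e\in E_n$ and $H\leq G_n$. For $f\in F$, choose a $\GG$-map $\p_f$ into $E_n$, defined on a tube containing $e$, with $\p_f(e)=f\inv e$. Then $\p_f\p_{f'}$ and $\p_{ff'}$ agree at $e$, and $\p_1$ fixes $e$. Each $h\in H$ agrees with $\p_{\chi(h)}$ at $e$. Also $\p_f(e)\neq e$ for $f\neq 1$. Hence there is a tube $V_0\subseteq E_n$ containing $e$ on which:
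\begin{itemize}
\item $\p_1$ is the identity, and $\p_f\p_{f'}$ is defined and equal to $\p_{ff'}$;
\item $h=\p_{\chi(h)}$ for all $h$ in a finite symmetric generating set of $H$;
\item $\p_f$ has no fixed point for $f\neq 1$.
\end{itemize}
The set $V=\{v\in V_0\mid\p_f(v)\in V_0\ \text{for all}\ f\in F\}$ is a tube containing $e$. The maps $\p_f$ define a free action of $F$ on $V$, and $H$ acts on $V$ through $\chi$. Identifying $F$ with $\{\p_f|_V\}$, we obtain a task $(V,F,H)$ for $(G_n,E_n)$. So $G_{n+1}$ has a subgroup $W=A\wr F$ which contains $H$ and acts on $V$ through $F$. If $w\in W$ projects to $f$, then $we=\p_f(e)=f\inv e$. Thus $W\leq G(e,F)$ and $\chi|_W$ is the projection.
\end{proof}

To explain the terminology, let $Z=\coprod_iU_i$ be the orbit space of an acyclic cover and $s\colon Z\to E$ the evident section. The equation $gs(z)=\rho(g,z)\inv s(gz)$ defines a continuous functor $\rho\colon G\ltimes Z\to\GG$. It is full, its image meets every orbit, and its kernel on each isotropy group is acyclic. A cocycle as in~\cite{KS,MS} maps the groupoid to a group; here the map goes in the other direction, as in McAlister's theory of $E$-unitary covers. The wreath products are there to give the following conclusion at the finite isotropy subgroups.

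\begin{Prop}\label{ktop}
If $(G,E)$ is an acyclic cover, then $\chi_*\colon\Kt(G(e,F))\to\Kt(F)$ is an isomorphism for all $e$ and $F$.
\end{Prop}
\begin{proof}
First let $W=A\wr F$, with $A$ torsion-free and acyclic. Use the simplicial models for $EA$ and $BA$. The group $W$ acts on $(EA)^F$ with finite stabilizers. A finite subgroup of $W$ meets $A^F$ trivially, so it permutes the factors freely and its fixed set is homeomorphic to a power of $EA$. Hence $(EA)^F$ is a model for $\underline EW$. Since $A^F$ acts freely, the map $\Kt(W)\to\Kt(F)$ is identified with the map
\begin{equation}\label{collapse}
K^F_*\bigl((BA)^F\bigr)\longrightarrow K^F_*(\mathrm{pt}).
\end{equation}
The fixed set in $(BA)^F$ of any subgroup of $F$ is a power of $BA$, and so is acyclic. Thus the map to a point is a quasi-isomorphism of Bredon chain complexes. These are non-negatively graded complexes of projectives, so it induces an isomorphism on Bredon homology with any coefficients. By the equivariant Atiyah--Hirzebruch spectral sequence, \eqref{collapse} is an isomorphism.

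The group $G(e,F)$ contains such a subgroup $W$, so $\chi_*$ is onto. An element of its kernel comes from a finitely generated subgroup, and hence from such a subgroup $W$. It is therefore zero.
\end{proof}

\section{Amenable actions on the Hilbert cube}
We now show how to make an action of an exact group amenable and strongly effective without changing its lattice of open invariant sets. The auxiliary space will be contractible and the auxiliary group acyclic, so that $K$-theory is not affected either.

\begin{Lemma}\label{heller}
Some torsion-free, acyclic, exact group $H$ acts minimally on the Hilbert cube $[0,1]^{\NN}$.
\end{Lemma}
\begin{proof}
For $n\geq 2$, identify $[0,1]^n$ with the closed unit ball. The perfect Lie group $SO^+(n,1)$ acts on it by M\"obius transformations, and its two orbits are the interior and the boundary. Both orbits project onto dense subsets of $[0,1]^{n-1}$. Let $SO^+(n,1)$ act on the first $n$ coordinates of the Hilbert cube. These groups together generate an uncountable perfect group of homeomorphisms. A countable subset of a perfect group lies in a countable perfect subgroup. So there is a countable perfect group $\Pi$ of homeomorphisms containing a dense subgroup of each $SO^+(n,1)$. Every $\Pi$-orbit projects densely to every $[0,1]^{n-1}$, and so $\Pi$ acts minimally.

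We cover $\Pi$ by an acyclic group, following Heller~\cite{Heller}. For $\pi\in\Pi$ and finite binary words $w$, choose elements $\pi_w\in\Pi$ recursively so that $\pi_\emptyset=\pi$ and $\pi_w=[\pi_{w0},\pi_{w1}]$. Then
\[H=\langle a_{\pi,w}\mid a_{\pi,w}=[a_{\pi,w0},a_{\pi,w1}]\rangle\]
maps onto $\Pi$. It is the increasing union of the free groups on the sets $\{a_{\pi,w}\mid\pi\in\Pi,\ |w|=n\}$. Hence it is torsion-free and exact, and its homology vanishes above degree one. Being perfect, it is acyclic.
\end{proof}

\begin{Prop}\label{cube}
Let $G$ be an exact group. Then there are a torsion-free acyclic group $M$ and an action of $\Gamma=G*M$ on a compact convex metrizable set $Q$ such that:
\begin{enumerate}
\item the action is amenable;
\item the fixed set of each non-trivial element of $\Gamma$ has empty interior;
\item $M$ acts minimally;
\item $G$ acts by affine maps.
\end{enumerate}
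\end{Prop}
\begin{proof}
Let $H_0,H_1,\ldots$ be copies of the group in Lemma~\ref{heller}, and let $M$ be their free product. Put $G_0=G$ and $G_{n+1}=G_n*H_n$. Choose an amenable action of $G_n$ on a compact metrizable space $\Omega_n$, and let $G_n$ act affinely on
\[Q_n=\operatorname{Prob}(\Omega_n)\times[0,1]^{G_n\times\NN},\]
using the shift on the second factor. By Keller's theorem~\cite{Keller}, the infinite dimensional compact convex set $R_n=Q_0\times\cdots\times Q_n$ is homeomorphic to the Hilbert cube. Let $R_{-1}$ be a point.

Suppose that $G_n$ acts on $R_{n-1}$. Let it act diagonally on $R_n=R_{n-1}\times Q_n$, and let $H_n$ act minimally on $R_n$. This defines an action of $G_{n+1}$ on $R_n$, and the projection $R_n\to R_{n-1}$ is $G_n$-equivariant. Consequently $\Gamma=\bigcup_nG_n$ acts on $Q=\varprojlim R_n=\prod_nQ_n$.

The projection $Q\to Q_n$ is open and $G_n$-equivariant. The action of $G_n$ on $Q_n$ is amenable, and its non-trivial elements have fixed sets with empty interior. Both properties pass to the action of $G_n$ on $Q$, and then to the union $\Gamma$. This gives (1) and~(2). The projection $Q\to R_n$ is $H_n$-equivariant, so each $M$-orbit has dense image in every $R_n$. This gives~(3). Finally, $G$ acts coordinatewise, which gives~(4).
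\end{proof}

Whenever $G$ acts on a space, we let $\Gamma$ act on it through the retraction $\Gamma\to G$ that kills $M$.

\begin{Cor}\label{ideals}
Let an exact group $G$ act on $Z$, and let $\Gamma$ and $Q$ be as in Proposition~\ref{cube}. Then $C_0(Z\times Q)\rtimes\Gamma$ is nuclear, and $Z'\mapsto C_0(Z'\times Q)\rtimes\Gamma$ is an isomorphism from the lattice of open $G$-invariant subsets of $Z$ onto its ideal lattice.
\end{Cor}
\begin{proof}
The group $M$ acts trivially on $Z$ and minimally on $Q$. So the closed $\Gamma$-invariant subsets of $Z\times Q$ are the sets $D\times Q$ with $D$ closed and $G$-invariant. By Proposition~\ref{cube}(2), the reduction of $\Gamma\ltimes(Z\times Q)$ to each of them is effective. The groupoid is amenable by Proposition~\ref{cube}(1). Now apply Theorem~\ref{amenable}.
\end{proof}

\section{Morita equivalence after tensoring with $\OO_\infty$}
Let $\GG$ be an amenable ample groupoid. Fix an acyclic cover $(G,E)$ with orbit space $Z$. Let $\Gamma=G*M$ and $Q$ be as in Proposition~\ref{cube}, and let $\delta\in KK^\Gamma(P,\CC)$ be a Dirac morphism for $\Gamma$. For an open invariant set $U\subseteq\GG^0$, let $Z_U$ be the image of $p\inv(U)$ in $Z$. The map $p$ is open and surjective, and its fibres are the $G$-orbits. Hence $U\mapsto Z_U$ is an isomorphism onto the lattice of open $G$-invariant subsets of $Z$.

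For a $\Gamma$-algebra $B$, put
\[\DD(B)=(C_0(E)\otimes B)\rtimes\Gamma.\]
Since the actions on $E$ commute, $\DD(B)$ is a $\GG$-algebra, with fibres $\DD(B)_x=(c_0(E_x)\otimes B)\rtimes\Gamma$. The construction respects homotopies, split exact sequences and equivariant Morita equivalences. By the universal property of $KK^\Gamma$~\cite{Meyer}, it defines a functor $\DD\colon KK^\Gamma\to KK^{\GG}$.

The action of $\GG$ on $E$ is free and proper, so $C_0(E)\rtimes\GG$ is $\Gamma$-equivariantly Morita equivalent to $C_0(Z)$. Taking the two crossed products in the other order, we obtain Morita equivalences
\begin{equation}\label{morita}
\DD(B)|_U\rtimes\GG|_U\ \sim\ (C_0(Z_U)\otimes B)\rtimes\Gamma,
\end{equation}
which are natural in $B$ and compatible with inclusions of open invariant sets.

Let $\ell^2(E)$ be the Hilbert $C_0(\GG^0)$-module obtained by completing $C_c(E)$; its fibres are the spaces $\ell^2(E_x)$. Multiplication operators and the permutation action of $\Gamma$ give a $\GG$-equivariant representation of $\DD(\CC)$ on it. The representation is by compact operators, because $p$ is a local homeomorphism. It therefore defines a class $\pi\in KK^{\GG}(\DD(\CC),C_0(\GG^0))$. Let $\iota\colon\CC\to C(Q)$ be the unital inclusion. We shall study the two morphisms
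\[C_0(\GG^0)\xleftarrow{\ \alpha\ }\DD(P)\xrightarrow{\ \beta\ }\DD(C(Q)),\qquad \alpha=\pi\circ\DD(\delta),\quad\beta=\DD(\iota\circ\delta),\]
in $KK^{\GG}$, beginning with the fibres of $\alpha$.

\begin{Lemma}\label{fibre}
Let $x\in\GG^0$ and let $F\leq\GG_x^x$ be finite. Then $\alpha$ induces an isomorphism $K_*(\DD(P)_x\rtimes F)\to K_*(C^*(F))$.
\end{Lemma}
\begin{proof}
Choose $e\in E_x$. Let $L\leq\Gamma$ be the preimage of $L_0=G(e,F)$ under the retraction, and write $\chi$ also for the composition $L\to L_0\to F$. The kernel of the retraction is the free product of the groups $gMg\inv$ with $g\in G$. It follows that $L=L_0*M'$, where $M'$ is the free product of the groups $tMt\inv$ over a set of representatives $t$ for $L_0\backslash G$. The group $M'$ is torsion-free and acyclic, so $\Kt(M')=K_*(\mathrm{pt})$. By the Mayer--Vietoris sequence, $L_0\to L$ induces an isomorphism on $\Kt$. With Proposition~\ref{ktop}, this shows that $\chi_*\colon\Kt(L)\to\Kt(F)$ is an isomorphism.

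The group $\Gamma\times F$ acts transitively on $E_x$, and the stabilizer of $e$ is $\{(g,\chi(g))\mid g\in L\}$. So, for every $\Gamma$-algebra $B$, the characteristic function of $e$ cuts out a full corner of
\[\DD(B)_x\rtimes F=(c_0(E_x)\otimes B)\rtimes(\Gamma\times F)\]
that is naturally isomorphic to $B\rtimes L$. For $B=\CC$, the same projection cuts the Hilbert $C^*(F)$-module $\ell^2(E_x)\rtimes F$ down to $C^*(F)$, on which $L$ acts through $\chi$. The map in the statement is therefore identified with
\[K_*(P\rtimes L)\xrightarrow{\ \delta\ }K_*(C^*(L))\xrightarrow{\ \chi\ }K_*(C^*(F)).\]
By Theorem~\ref{dirac}(2) and the naturality of assembly, this is the isomorphism $\chi_*$ above.
\end{proof}

\begin{Lemma}\label{alpha}
For each open invariant $U\subseteq\GG^0$, the morphism $\alpha$ induces an isomorphism $K_*(\DD(P)|_U\rtimes\GG|_U)\to K_*(C^*(\GG|_U))$.
\end{Lemma}
\begin{proof}
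The groupoid $\GG|_U$ is amenable. By Theorems~\ref{amenable} and~\ref{goingdown}, it suffices to prove the corresponding statement for each compact open subgroupoid $\mathscr H$. Such a groupoid has finite orbits and finite isotropy groups, and its orbit space $T$ is compact, Hausdorff and totally disconnected.

Let $D$ be an $\mathscr H$-algebra. Then $D\rtimes\mathscr H$ is a $C(T)$-algebra. Assign to each clopen subset of $T$ the $K$-theory of the corresponding direct summand. This assignment takes finite disjoint unions to direct sums, and so defines a sheaf on $T$ with global sections $K_*(D\rtimes\mathscr H)$. By continuity of $K$-theory, its stalk at the orbit of $x$ is the $K$-theory of the crossed product over that orbit. This is naturally $K_*(D_x\rtimes\mathscr H_x^x)$.

Now $\alpha$ induces a morphism between the sheaves associated with the restrictions of $\DD(P)$ and $C_0(\GG^0)$ to $\mathscr H$. It is bijective on stalks by Lemma~\ref{fibre}, and hence on global sections.
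\end{proof}

\begin{Lemma}\label{beta}
For each open invariant $U\subseteq\GG^0$, the morphism $\beta$ induces an isomorphism $K_*(\DD(P)|_U\rtimes\GG|_U)\to K_*(\DD(C(Q))|_U\rtimes\GG|_U)$.
\end{Lemma}
\begin{proof}
By~\eqref{morita} and Theorem~\ref{dirac}(2), the map is identified with the composition
\[\Kt(\Gamma;C_0(Z_U))\longrightarrow\Kt(\Gamma;C_0(Z_U\times Q))\longrightarrow K_*(C_0(Z_U\times Q)\rtimes\Gamma),\]
in which the first arrow is induced by $\iota$ and the second is assembly. Since $M$ is torsion-free, every finite subgroup of $\Gamma$ is conjugate into $G$. A finite subgroup of $G$ acts affinely on $Q$, so it has a fixed point, to which $Q$ contracts equivariantly. Thus $\iota$ is an equivariant homotopy equivalence for every finite subgroup of $\Gamma$, and the first arrow is an isomorphism by Theorem~\ref{dirac}. By~\cite{CEO}, the second arrow is the assembly map of the amenable groupoid $\Gamma\ltimes(Z_U\times Q)$. It is an isomorphism by Theorem~\ref{amenable}.
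\end{proof}

We can now prove the main result.

\begin{Thm}\label{main}
Let $\GG$ be a second countable, amenable, strongly effective, Hausdorff ample groupoid. Then there is an amenable action of a countable discrete group $\Delta$ on a second countable, locally compact Hausdorff space $X$ such that
\[C^*(\GG)\otimes\OO_\infty\otimes\KK\cong C_0(X)\rtimes\Delta=C_0(X)\rtimes_r\Delta.\]
\end{Thm}
\begin{proof}
Let $Y$ be the primitive ideal space of $C^*(\GG)$. By Theorem~\ref{amenable}, we may identify its open sets with the open invariant subsets of $\GG^0$. For any $\GG$-algebra $D$, the ideals $D|_U\rtimes\GG|_U$ make $D\rtimes\GG$ a $C^*$-algebra over $Y$. Consider
\[A_0=\DD(P)\rtimes\GG,\qquad A_1=C^*(\GG),\qquad A_2=\DD(C(Q))\rtimes\GG.\]
The algebra $A_1$ is nuclear and tight. By~\eqref{morita}, $A_2$ is Morita equivalent to $C_0(Z\times Q)\rtimes\Gamma$, with $A_2(U)$ corresponding to $C_0(Z_U\times Q)\rtimes\Gamma$. So $A_2$ is also nuclear and tight, by Corollary~\ref{ideals}.

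Equivariant Kasparov cycles are $C_0(\GG^0)$-linear, so their descents are cycles over $Y$. Hence $\alpha$ and $\beta$ give classes
\[a\in E(Y;A_0,A_1),\qquad b\in E(Y;A_0,A_2).\]
Their images over $U$ come from the descents of $\alpha$ and $\beta$ for $\GG|_U$. These are $KK$-classes which induce isomorphisms on $K$-theory, by Lemmas~\ref{alpha} and~\ref{beta}.

The algebras $A_1(U)$ and $A_2(U)$ satisfy the UCT by Theorem~\ref{amenable}. To see that $A_0(U)$ does as well, consider the functor $B\mapsto(C_0(Z_U)\otimes B)\rtimes\Gamma$ from $KK^\Gamma$ to $KK$. It is triangulated and preserves countable direct sums. For finite $F$, it sends $c_0(\Gamma/F)$ to an algebra Morita equivalent to the type~I algebra $C_0(Z_U)\rtimes F$. By Theorem~\ref{dirac}(1), it sends $P$ into the UCT class. Now use~\eqref{morita}.

A $KK$-class between UCT algebras is invertible if it is so on $K$-theory. Therefore $a$ and $b$ are invertible over every $U$, and hence in $E(Y)$ by Theorem~\ref{classification}(1). Theorem~\ref{classification}(2), applied to $b\circ a\inv$, gives
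\[A_1\otimes\OO_\infty\otimes\KK\cong A_2\otimes\OO_\infty\otimes\KK.\]
Lemma~\ref{cuntz}, applied to $A_2$, finishes the proof.
\end{proof}

In the purely infinite case, the conclusion concerns $C^*(\GG)$ itself.

\begin{Cor}\label{pi}
Let $\GG$ be as in Theorem~\ref{main}. If $C^*(\GG)$ is purely infinite, then it is Morita equivalent to a crossed product of a commutative $C^*$-algebra by a countable discrete group.
\end{Cor}
\begin{proof}
By Theorem~\ref{amenable}, every ideal of $C^*(\GG)$ is generated by characteristic functions of compact open sets of units. A purely infinite algebra whose ideals are generated by projections is strongly purely infinite~\cite[Proposition~2.14]{PR}. A separable, stable, nuclear, strongly purely infinite algebra absorbs $\OO_\infty$~\cite{KR1}. So $C^*(\GG)\otimes\KK\cong C^*(\GG)\otimes\OO_\infty\otimes\KK$.
\end{proof}

Applied to Spielberg's groupoids~\cite{Spielberg}, the minimal case of Corollary~\ref{pi} recovers the fact, due to Wu~\cite{Wu}, that stable UCT Kirchberg algebras are transformation group algebras. The path groupoid of a row-finite higher-rank graph without sources is amenable, Hausdorff and ample~\cite{KP2}. So Theorem~\ref{main} applies to it whenever it is strongly effective, even if the graph does not embed in its fundamental groupoid, as is assumed in~\cite{BK}.

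The universal and tight groupoids of a $0$-$E$-unitary inverse semigroup are Hausdorff~\cite{Exel}. We thus have the following result, in which no partial homomorphism from $S$ to a group is required.

\begin{Cor}
Let $S$ be a countable $0$-$E$-unitary inverse semigroup, and let $\GG$ be its universal groupoid or its tight groupoid. Suppose that $\GG$ is strongly effective and that $C^*_r(\GG)$ is nuclear. Then $C^*(\GG)\otimes\OO_\infty$ is Morita equivalent to a transformation group algebra. If $C^*(\GG)$ is purely infinite, then the same is true of $C^*(\GG)$.
\end{Cor}

\section{Arbitrary nuclear $C^*$-algebras}
After tensoring with $\OO_2$, only the ideal lattice matters. In view of Corollary~\ref{ideals}, our task is then to realize the ideal lattice of a nuclear algebra as the lattice of open invariant sets of a free group action. We start from~\cite[Theorem~6.11]{KR2}.

\begin{Thm}[Kirchberg and R{\o}rdam]\label{regular}
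If $A$ is separable and nuclear, then $A\otimes\OO_2\otimes\KK$ has a commutative $C^*$-subalgebra $C_0(T)$ such that the map $I\mapsto I\cap C_0(T)$ on ideals is injective and preserves finite sums.
\end{Thm}

Fix such $A\neq 0$ and $T$. The map in the theorem automatically preserves intersections and closures of directed unions. Let $\mathcal F$ be the family of hulls in $T$ of the ideals $I\cap C_0(T)$. Then $\mathcal F$ is anti-isomorphic to the ideal lattice of $A$. It contains $\emptyset$ and $T$, and it is closed under arbitrary intersections and under closures of arbitrary unions.

Write $\langle t\rangle$ for the smallest member of $\mathcal F$ containing $t$. A closed set $D$ belongs to $\mathcal F$ if and only if $\langle t\rangle\subseteq D$ for all $t\in D$. Moreover, for each open $O\subseteq T$,
\begin{equation}\label{lsc}
\{t\in T\mid\langle t\rangle\cap O\neq\emptyset\}\ \text{is open},
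\end{equation}
since its complement is the largest member of $\mathcal F$ disjoint from $O$.

The space $T$ may have too few continuous self-maps to detect $\mathcal F$. We replace it by a fan, in the spirit of the Lelek fan, to which zero-dimensional selection theory applies.

\begin{Lemma}\label{fan}
There are a compact metrizable space $\Lambda$, a point $*\in\Lambda$ and continuous maps $\theta_i\colon\Lambda\to\Lambda$, $i\in\NN$, fixing $*$, with the following property. The closed sets $D\ni *$ satisfying $\theta_i(D)\subseteq D$ for all $i$ form a lattice isomorphic to $\mathcal F$.
\end{Lemma}
\begin{proof}
Fix a metric on the one-point compactification $T^+$, and a continuous function $f_0\colon T^+\to[0,1]$ vanishing exactly at infinity. For $n\geq 1$, choose a finite family $(f_{n,j})_{j\in J_n}$ of continuous functions $T^+\to[0,1]$, with supports of diameter at most $1/n$, such that $\max_jf_{n,j}=1$ everywhere. Put $J=\prod_nJ_n$. In the compact space
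\[\{(t,c,s)\in T^+\times J\times[0,1]\mid s\leq f_0(t)\ \text{and}\ s\leq f_{n,c_n}(t)\ \text{for all}\ n\},\]
collapse the subset where $s=0$ to a point $*$. Call the result $\Lambda$, and put $\Lambda'=\Lambda\setminus\{*\}$. The formula $\lambda\cdot(t,c,s)=(t,c,\lambda s)$ defines a continuous map $[0,1]\times\Lambda\to\Lambda$.

The map $q\colon\Lambda'\to T$ given by $q(t,c,s)=t$ is continuous. It is onto, since we may take $s=f_0(t)$ and choose each $c_n$ with $f_{n,c_n}(t)=1$. It is also open. Indeed, fix $(t,c,s)\in\Lambda'$ and $n$, and let $m=\min(f_0,f_{1,c_1},\ldots,f_{n,c_n})$. For $t'$ near $t$, the number $s'=\min(s,m(t'))$ is near $s$. Keep $c_1,\ldots,c_n$ and choose $c'_k$ with $f_{k,c'_k}(t')=1$ for $k>n$. This gives a point of $\Lambda'$ over $t'$, which is as close as we like to $(t,c,s)$ if $n$ is large and $t'$ is near $t$.

Call a continuous map $\theta\colon\Lambda\to\Lambda$ \emph{admissible} if $\theta(*)=*$ and $q(\theta(y))\in\langle q(y)\rangle$ whenever $\theta(y)\neq *$.

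\begin{claim}
Let $y\in\Lambda'$, and let $O\subseteq\Lambda'$ be an open set meeting $q\inv(\langle q(y)\rangle)$. Then $\theta(y)\in O$ for some admissible $\theta$.
\end{claim}
\begin{proof}[Proof of claim]
Write $y=(t,c,s)$. Let $K$ be the compact set of all $c'\in J$ such that $(t',c',s/2)\in\Lambda'$ for some $t'$. The point $t'=\kappa(c')$ is unique, because the supports shrink. The map $\kappa\colon K\to T$ is continuous, because its graph is compact. Put
\[\Psi(c')=O\cap q\inv(\langle\kappa(c')\rangle),\]
a closed subset of the completely metrizable space $O$. By~\eqref{lsc} and the openness of $q$, the set-valued map $\Psi$ is lower semicontinuous. Since $\Psi(c)\neq\emptyset$, there is a clopen neighbourhood $J'$ of $c$ in $J$ such that $\Psi$ has non-empty values on $J'\cap K$. Michael's zero-dimensional selection theorem~\cite{Michael} gives a continuous map $\psi\colon J'\cap K\to O$ with $\psi(c')\in\Psi(c')$.

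Choose a continuous $\lambda\colon[0,1]\to[0,1]$ that vanishes on $[0,s/2]$ and has $\lambda(s)=1$. Define
\[\theta(t',c',s')=\begin{cases}\lambda(s')\cdot\psi(c') & \text{if}\ c'\in J'\ \text{and}\ s'\geq s/2,\\ * & \text{otherwise.}\end{cases}\]
In the first case $c'\in K$ and $t'=\kappa(c')$. The two formulas agree when $s'=s/2$, so $\theta$ is continuous. It is admissible and $\theta(y)=\psi(c)\in O$.
\end{proof}

Let $(\theta_i)$ be a sequence of admissible maps that is uniformly dense in the set of all of them. A closed set $D\ni *$ that is invariant under the $\theta_i$ is invariant under every admissible map. By the claim, it contains $q\inv(\langle q(y)\rangle)$ for each $y\in D\cap\Lambda'$. Hence $D=q\inv(D')\cup\{*\}$ for a set $D'$ with $\langle t\rangle\subseteq D'$ for all $t\in D'$. As $q$ is an open surjection, $D'$ is closed, and so $D'\in\mathcal F$. Conversely, $q\inv(D')\cup\{*\}$ is closed and invariant for each $D'\in\mathcal F$.
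\end{proof}

To pass from continuous maps to homeomorphisms, we use the space of finite and infinite paths of the associated topological graph, in the sense of Katsura~\cite{Katsura}.

\begin{Prop}\label{lattice}
There is an action of a free group on a space $Z$ whose lattice of open invariant sets is isomorphic to the ideal lattice of $A$.
\end{Prop}
\begin{proof}
Take $\Lambda$ and $(\theta_i)$ from Lemma~\ref{fan}. We may assume that $\theta_i$ is the identity for infinitely many $i$. Put $\Omega_k=\NN^k\times\Lambda$, so that $\Omega_0=\Lambda$, and define $\partial\colon\Omega_{k+1}\to\Omega_k$ by $\partial(wi,y)=(w,\theta_i(y))$. Let
\[\Omega\subseteq\Lambda\times\prod_{k\geq 1}(\Omega_k\cup\{\infty\})\]
consist of the sequences $(\omega_k)_{k\geq 0}$ such that $\omega_k=\partial(\omega_{k+1})$ whenever $\omega_{k+1}\neq\infty$. Here $\Omega_k\cup\{\infty\}$ is the one-point compactification. The set $\Omega$ is closed, and hence compact and metrizable. The \emph{vertices} of $\omega$ are the $\Lambda$-coordinates of its entries $\omega_k\neq\infty$. We regard $\Lambda$ as the subspace of sequences $(y,\infty,\infty,\ldots)$.

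Define $S_i\colon\Omega\to\Omega$ by $(S_i\omega)_0=\theta_i(\omega_0)$ and
\[(S_i\omega)_{k+1}=\begin{cases}(iw,y) & \text{if}\ \omega_k=(w,y),\\ \infty & \text{if}\ \omega_k=\infty.\end{cases}\]
This is a homeomorphism onto the clopen set where $\omega_1\in\{i\}\times\Lambda$. Let $G$ be the free group of countably infinite rank, acting on $\Omega\times\{0,1\}$ through the following involutions. One exchanges $(\omega,0)$ with $(\omega,1)$. For each $i$, another exchanges $(\omega,0)$ with $(S_i\omega,1)$ and fixes all remaining points. The closed $G$-invariant sets are the sets $D\times\{0,1\}$, where $D$ is closed and
\begin{equation}\label{invariance}
\omega\in D\iff S_i\omega\in D\qquad\text{for all}\ \omega\ \text{and}\ i.
\end{equation}

Let $D$ be such a set and put $D_0=D\cap\Lambda$. If $i\to\infty$ through indices for which $\theta_i$ is the identity, then $S_i\omega$ converges to the point $\omega_0$ of $\Lambda$. Hence $\omega\in D$ implies $\omega_0\in D_0$. Applying this to $S_iy$, for $y\in D_0$, gives $\theta_i(D_0)\subseteq D_0$. If $\omega_k=(i_1\cdots i_k,y)$, then $\omega=S_{i_1}\cdots S_{i_k}\omega'$ for some $\omega'$ with $\omega'_0=y$. So all vertices of a point of $D$ lie in $D_0$.

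Conversely, suppose that all vertices of $\omega$ lie in $D_0$. If $\omega_k=(i_1\cdots i_k,y)$, then the truncation $(\omega_0,\ldots,\omega_k,\infty,\ldots)=S_{i_1}\cdots S_{i_k}y$ lies in $D$. The point $\omega$ is one of these truncations or is their limit, so $\omega\in D$. Thus $D$ is the set $\Omega(D_0)$ of points all of whose vertices are in $D_0$.

On the other hand, if $D_0\subseteq\Lambda$ is any closed set invariant under the $\theta_i$, then $\Omega(D_0)$ is closed, satisfies~\eqref{invariance}, and meets $\Lambda$ in $D_0$. Let $Z$ be the complement of $\Omega(\{*\})\times\{0,1\}$ in $\Omega\times\{0,1\}$. By Lemma~\ref{fan}, the closed invariant subsets of $Z$ form a lattice isomorphic to $\mathcal F$. Taking complements gives the result.
\end{proof}

\begin{Thm}\label{main2}
Let $A$ be a separable nuclear $C^*$-algebra. Then there is an amenable action of a countable discrete group $\Delta$ on a second countable, locally compact Hausdorff space $X$ such that
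\[A\otimes\OO_2\otimes\KK\cong C_0(X)\rtimes\Delta=C_0(X)\rtimes_r\Delta.\]
\end{Thm}
\begin{proof}
We may assume that $A\neq 0$. Apply Corollary~\ref{ideals} to the action in Proposition~\ref{lattice}. This gives a nuclear transformation group algebra $B$ with the same ideal lattice as $A$. By Theorem~\ref{classification}(3), we have $A\otimes\OO_2\otimes\KK\cong B\otimes\OO_2\otimes\KK$. Now apply Lemma~\ref{cuntz}.
\end{proof}

For inverse semigroups, this leaves nuclearity as the only hypothesis.

\begin{Cor}
Let $S$ be a countable inverse semigroup and let $A$ be its universal, reduced or tight $C^*$-algebra. Then $A$ is nuclear if and only if $A\otimes\OO_2$ is Morita equivalent to the crossed product of a commutative $C^*$-algebra by an amenable action of a countable group.
\end{Cor}
\begin{proof}
One direction is Theorem~\ref{main2}. For the other, nuclearity is a Morita invariant, and it passes from $A\otimes\OO_2$ to $A$ because there is a conditional expectation onto $A\otimes 1$.
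\end{proof}

\end{document}
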